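# Riesz transforms on graphs without heat kernel estimates: a short proof of the Badr–Russ theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badr and Russ proved that, on a graph with volume doubling and an $L^2$ Poincaré inequality, an $L^{p_0}$ gradient bound for the random walk implies that the Riesz transform is bounded on $L^p$ for $2<p<p_0$. They also proved the reverse Riesz inequality for $q<p<2$, and its weak type endpoint, under an $L^q$ Poincaré inequality. We give short, self-contained proofs of both theorems, based on the elementary inequality
$$\|\Delta^{1/2}\varphi\|_1\le 2\,m(\operatorname{supp}\varphi)^{1/2}\|\nabla\varphi\|_2 .$$
We use no heat kernel bounds, square functions or singular integral theorems. The argument also reaches $p=p_0<\infty$ and needs no lower bound on the transition probabilities.

## 1. Introduction

### Setting

Let $\Gamma$ be an infinite, connected, locally finite graph with symmetric weights $\mu_{xy}\ge0$, positive exactly on edges. Loops are allowed. Put $m(x)=\sum_y\mu_{xy}$ and
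$$Pu(x)=\sum_y\frac{\mu_{xy}}{m(x)}u(y),\qquad \Delta=I-P,\qquad \nabla u(x)=\Big(\frac12\sum_y\frac{\mu_{xy}}{m(x)}|u(x)-u(y)|^2\Big)^{1/2}.$$
Integrals, norms and the pairing $\langle\cdot,\cdot\rangle$ refer to the measure $m$, and $|E|=m(E)$. Functions are real valued; complex functions are treated by taking real and imaginary parts.

Balls $B=B(x,r)$, $r>0$, are closed balls for the graph distance $d$, so singletons are balls. We write $tB=B(x,tr)$, denote the mean of $u$ on $B$ by $u_B$, and set
$$[u]_{s,B}=\Big(\frac1{|B|}\int_B|u|^s\Big)^{1/s}.$$

The binomial series gives $\sqrt{1-t}=1-\sum_{n\ge1}c_nt^n$ on $[-1,1]$, with $c_n>0$ and $\sum c_n=1$. Hence
$$A:=\Delta^{1/2}=I-K,\qquad K=\sum_{n\ge1}c_nP^n .$$
This formula defines $Au$ whenever $K|u|$ is finite everywhere.

The hypotheses we consider are
$$\begin{aligned}
(D)\quad&|2B|\le C|B| &&\text{for all balls }B,\\
(P_q)\quad&[u-u_B]_{q,B}\le Cr\,[\nabla u]_{q,B}&&\text{for all }u\text{ and all balls }B\text{ of radius }r,\\
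(G_p)\quad&\|\nabla P^nf\|_p\le Cn^{-1/2}\|f\|_p&&\text{for all }f\in L^p,\ n\ge1 .
\end{aligned}$$
The conclusions are
$$\begin{aligned}
(R_p)\quad&\|\nabla u\|_p\le C\|Au\|_p&&\text{for all }u\in L^p,\\
(RR_p)\quad&\|Au\|_p\le C\|\nabla u\|_p&&\text{for all }u\text{ with }\nabla u\in L^p .
\end{aligned}$$
In $(RR_p)$, and in (1) below, the finiteness of $K|u|$ is part of the assertion.

**Theorem 1.** *Let $2<p_0\le\infty$, and assume $(D)$, $(P_2)$ and $(G_{p_0})$. Then $(R_p)$ holds for every finite $p\in[2,p_0]$. For these $p$, the Riesz transform $\nabla\Delta^{-1/2}$ is bounded on $L^p$, and $(RR_{p'})$ holds, where $1/p+1/p'=1$.*

**Theorem 2.** *Let $1\le q<2$, and assume $(D)$ and $(P_q)$. Then $(RR_p)$ holds for $q<p<2$. Moreover, if $\nabla u\in L^q$, then*
$$|\{|Au|>\lambda\}|\le C\lambda^{-q}\|\nabla u\|_q^q\qquad(\lambda>0).\tag{1}$$

### Previous results

Theorem 1 for $p<p_0$ is the main theorem of Badr and Russ [BR, Theorem 1.3], and Theorem 2 is its companion [BR, Theorem 1.11]. Both are proved there under the additional condition $\Delta(\alpha)$: every vertex has a loop, and $\mu_{xy}\ge\alpha m(x)$ on edges. They are the graph versions of theorems of Auscher–Coulhon–Duong–Hofmann [ACDH] and Auscher–Coulhon [AC].

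In [BR], the first theorem rests on Delmotte's Gaussian bounds [De], Gaffney estimates, the extrapolation theorem of [ACDH], and estimates for the Taylor coefficients of $(1-t)^{-1/2}(1-t^{k^2})^n$. The second rests on Gaussian bounds for time differences of the kernel, a Littlewood–Paley theorem, a Calderón–Zygmund decomposition of Sobolev functions, and interpolation of Sobolev spaces.

Badr and Martell [BM] proved weighted versions, again with Gaussian bounds. Bernicot and Frey [BF] weakened the Poincaré hypothesis of [ACDH]. Coulhon, Jiang, Koskela and Sikora [CJKS] treated strongly local Dirichlet spaces with $(D)$ and $(P_2)$. Using heat kernel bounds, they showed that $(G_p)$, $(R_p)$ and a reverse Hölder inequality for harmonic functions are equivalent at each exponent $2<p<\infty$.

Several recent papers settle neighbouring questions.

- The obstacle method of Ouyang, Spector and Stockdale [OSS] gives $(R_p)$ for $1<p\le2$ on all complete manifolds [CJLL] and on locally doubling graphs [W]. This is the range complementary to ours.
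- Chen, Duong, Li and Yan [CDLY] prove $(R_p)$ for $p>2$ on manifolds without doubling. They assume the pointwise bound $|\nabla e^{-t\Delta}f|^2\le Ce^{-t\Delta}|\nabla f|^2$, which is stronger than $(G_{p_0})$.
- Feneuil [F] proves reverse inequalities for $\Delta^\gamma$ on graphs, with $\gamma$ strictly above a critical power, using kernel bounds and tent spaces.

None of these statements contains Theorem 1 or Theorem 2.

### What is new

The main contribution is the proof. Besides basic functional analysis, it uses only the finite Vitali covering lemma, the Hardy–Littlewood maximal theorem, McShane's Lipschitz extension and, when $p<p_0$, Marcinkiewicz interpolation. Three steps replace the earlier machinery.

1. Lemma 3 controls the nonlocal part of $A$ by conservation of mass. It takes the place of kernel estimates in both theorems.
2. One harmonic replacement on a whole level set shows that the reverse Hölder inequality implies $(R_p)$, at the same exponent and under doubling alone (Section 3).
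3. An induction on the scale localizes $(G_p)$ with no loss in the exponent (Lemma 6).

The endpoint $p=p_0$ and the removal of $\Delta(\alpha)$ come at no extra cost. To my knowledge they are new on graphs.

Several ideas are borrowed. Comparison with harmonic functions on level sets of a maximal function comes from Caffarelli–Peral [CP] and Shen [S]. The absorption in Section 3 is in the spirit of Gehring's lemma. Positivity and mass conservation for $K$ are also used in the obstacle argument of [W]. We use finitely many steps of Moser's iteration, Hajłasz's pointwise inequality [H], dyadic Lipschitz truncation as in atomic decompositions of Hardy–Sobolev spaces, and Gustin's boxing argument. We prove what we need of each.

## 2. Preliminaries and the key lemma

We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on the exponents and on the constants in the hypotheses. Let
$$\mathcal E(u,w)=\frac12\sum_{x,y}\mu_{xy}(u(x)-u(y))(w(x)-w(y)).$$
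Summation by parts gives $\mathcal E(u,w)=\langle\Delta u,w\rangle$ if $w$ has finite support, or if $u\in L^s$ and $w\in L^{s'}$. Therefore
$$\mathcal E(u,w)=\langle Au,Aw\rangle,\qquad\|\nabla u\|_2=\|Au\|_2\qquad(u,w\in L^2).\tag{2}$$
Like $P$, the operator $K$ is symmetric, preserves positivity and integrals, and is a contraction on every $L^s$, $1\le s\le\infty$.

**Lemma 3.** *Let $\varphi$ be bounded and vanish outside a set $\Omega$ of finite measure. Then*
$$\int_{\Omega^c}K|\varphi|\le|\Omega|^{1/2}\|\nabla\varphi\|_2,\qquad\|A\varphi\|_1\le2|\Omega|^{1/2}\|\nabla\varphi\|_2 .$$

*Proof.* We have $\int A|\varphi|=0$, and $A|\varphi|=-K|\varphi|$ on $\Omega^c$. By Cauchy–Schwarz and (2),
$$\int_{\Omega^c}K|\varphi|=\int_\Omega A|\varphi|\le|\Omega|^{1/2}\big\|\nabla|\varphi|\big\|_2\le|\Omega|^{1/2}\|\nabla\varphi\|_2 .$$
For the second inequality, use $|A\varphi|\le K|\varphi|$ on $\Omega^c$, and Cauchy–Schwarz with (2) on $\Omega$. ∎

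We record some standard facts. Since $(\nabla u)^2\le u^2+P(u^2)$,
$$\|\nabla u\|_{L^p(B(o,R))}\le\sqrt2\,\|u\|_{L^p(B(o,R+1))}\qquad(2\le p\le\infty).\tag{3}$$
In particular, $\nabla$ is bounded on $L^p$ for these $p$.

From now on we assume $(D)$. Then $|tB|\lesssim t^D|B|$ for $t\ge1$ and some $D>0$. Also $|B(x,1)|\lesssim m(x)$, so neighbours have comparable masses and degrees are bounded. The maximal operator $Mf(x)=\sup_{B\ni x}[f]_{1,B}$ satisfies $Mf\ge|f|$, is of weak type $(1,1)$, and is bounded on $L^s$ for $s>1$.

Finally, $|\Gamma|=\infty$. Indeed, if $r\ge1$ is an integer and $d(o,x)=3r$, then $B(x,r)\subset B(o,4r)\setminus B(o,r)$ and $|B(o,r)|\lesssim|B(x,r)|$. So $|B(o,4r)|\ge(1+c)|B(o,r)|$ for a fixed $c>0$.

## 3. From harmonic functions to the Riesz transform

Say that $(RH_p)$ holds if there are $\Lambda\ge1$ and $C$ such that, for every ball $B$,
$$[\nabla v]_{p,B}\le C[\nabla v]_{2,\Lambda B}\qquad\text{whenever }\Delta v=0\text{ on }\Lambda B .$$

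**Proposition 4.** *Let $2<p<\infty$. Then $(D)$ and $(RH_p)$ imply $(R_p)$.*

*Proof.* Both $\nabla$ and $A$ are bounded on $L^p$, so we may assume that $u$ has finite support. Put $F=\nabla u$ and $f=Au$. Let $\lambda,\delta>0$ and $T>1$; the implicit constants below do not depend on them. Set
$$\Omega=\Omega_\lambda=\{M(F^2)>\lambda^2\}.$$
This set is finite. Indeed, each $x\in\Omega$ lies in a ball of measure at most $\lambda^{-2}\|F\|_2^2$ that contains a point $o$ of the finite set $\operatorname{supp}F$. Hence $|B(o,d(o,x))|\lesssim\lambda^{-2}\|F\|_2^2$, which bounds $d(o,x)$ because $|\Gamma|=\infty$.

*Step 1: harmonic replacement.* The form $\mathcal E$ is an inner product on finitely supported functions. Let $\varphi$ be the orthogonal projection of $u$ onto the functions supported in $\Omega$. Then $v=u-\varphi$ satisfies $\Delta v=0$ on $\Omega$, and
$$\|\nabla\varphi\|_2^2=\mathcal E(u,\varphi)=\langle f,A\varphi\rangle\le\delta\lambda\|A\varphi\|_1+\|f1_{\{|f|>\delta\lambda\}}\|_2\|A\varphi\|_2 .$$
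Lemma 3 and (2) give
$$\|\nabla\varphi\|_2\le2\delta\lambda|\Omega|^{1/2}+\|f1_{\{|f|>\delta\lambda\}}\|_2 .$$
Let $S=\{x\in\Omega:M((\nabla\varphi)^2)(x)\le\lambda^2\}$. By the weak type of $M$,
$$|\Omega\setminus S|\lesssim\delta^2|\Omega|+\lambda^{-2}\int_{\{|f|>\delta\lambda\}}f^2 .\tag{4}$$

*Step 2: the estimate on $S$.* For $x\in S$, let $B_x$ be the ball with centre $x$ and radius $d(x,\Omega^c)/(2\Lambda)$. Then $\Lambda B_x\subset\Omega$, while $2\Lambda B_x$ meets $\Omega^c$. So $(RH_p)$ and $(D)$ give
$$[\nabla v]_{p,B_x}\lesssim[F]_{2,2\Lambda B_x}+[\nabla\varphi]_{2,\Lambda B_x}\le2\lambda .$$
By Vitali's lemma, $S$ is covered by balls $B_{x_i}$ such that the balls $\frac13B_{x_i}\subset\Omega$ are disjoint. Summing over $i$ gives $\int_S(\nabla v)^p\lesssim\lambda^p|\Omega|$. Since $\nabla\varphi\le\lambda$ on $S$,
$$\int_SF^p\lesssim\lambda^p|\Omega|.\tag{5}$$

*Step 3: integration in $\lambda$.* Take $\delta=T^{-p/2}$. Since $\{F>\lambda\}\subset\Omega$, (4) and (5) give
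$$\int_{\{\lambda<F\le T\lambda\}}F^p\le\int_SF^p+(T\lambda)^p|\Omega\setminus S|\lesssim\lambda^p|\Omega_\lambda|+T^p\lambda^{p-2}\int_{\{|f|>\delta\lambda\}}f^2 .$$
Integrate over $(0,\infty)$ against $d\lambda/\lambda$, and apply the maximal theorem in $L^{p/2}$:
$$(\log T)\|F\|_p^p\lesssim\int M(F^2)^{p/2}+T^p\delta^{2-p}\|f\|_p^p\lesssim\|F\|_p^p+T^p\delta^{2-p}\|f\|_p^p .$$
Since $\|F\|_p<\infty$, a sufficiently large fixed $T$ gives $\|F\|_p\lesssim\|f\|_p$. ∎

## 4. From the gradient bound to harmonic functions

In this section we assume the hypotheses of Theorem 1, fix a finite $p\in(2,p_0]$, and prove $(RH_p)$.

For $\sigma>0$, the operator
$$J_\sigma=\sigma(\Delta+\sigma)^{-1}=\sigma\sum_{n\ge1}(1+\sigma)^{-n}P^{n-1}$$
is a contraction on every $L^s$. We use $(G_{p_0})$ only through the estimate
$$\|\nabla J_\sigma f\|_p\le C_1\sqrt\sigma\,\|f\|_p\qquad(\sigma>0).\tag{6}$$
At the exponent $p_0$, this follows from $(G_{p_0})$, from (3) for the first term of the series, and from
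$$\sigma\sum_{n\ge1}\frac{(1+\sigma)^{-n}}{\sqrt n}\le\sigma\int_0^\infty\frac{dt}{(1+\sigma t)\sqrt t}=\pi\sqrt\sigma .$$
At the exponent $2$, it follows from $\|\nabla J_\sigma f\|_2^2=\sigma\langle f-J_\sigma f,J_\sigma f\rangle\le\sigma\|f\|_2^2$. Marcinkiewicz interpolation gives the exponents in between.

Fix a vertex $o$ and write $B_R=B(o,R)$. We begin with the usual Caccioppoli inequality.

**Lemma 5.** *Let $R\ge1$ and $r\ge2$ be integers, and let $\kappa\ge0$ and $s\ge2$. If $(\Delta+\kappa)z=0$ on $B_{R+r}$, then $w=|z|^{s/2}$ satisfies*
$$\int_{B_R}\big((\nabla w)^2+\kappa w^2\big)\le\frac2{r^2}\int_{B_{R+r}}w^2 .$$

*Proof.* On $B_{R+r}$, Jensen's inequality gives $Pw\ge|Pz|^{s/2}\ge(1+\kappa)w$, that is, $\Delta w\le-\kappa w$. Let
$$\eta(x)=\min\Big(1,\frac{(R+r-d(o,x))_+}{r-1}\Big).$$
This function is $(2/r)$-Lipschitz, equals $1$ on $B_{R+1}$, and vanishes outside $B_{R+r-1}$. Expanding on each edge gives
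$$\mathcal E(\eta w,\eta w)=\mathcal E(w,\eta^2w)+\frac12\sum_{x,y}\mu_{xy}w(x)w(y)(\eta(x)-\eta(y))^2 .$$
The left side is at least $\int_{B_R}(\nabla w)^2$. The first term on the right is at most $-\kappa\int_{B_R}w^2$. Only $x,y\in B_{R+r}$ contribute to the last term. Since $2w(x)w(y)\le w(x)^2+w(y)^2$, that term is at most $2r^{-2}\int_{B_{R+r}}w^2$. ∎

Next we localize (6).

**Lemma 6.** *Let $R\ge1$ be an integer and $r\in\{2,4,8,\dots\}$. If $\Delta z=0$ on $B_{R+r}$, then*
$$\|\nabla z\|_{L^p(B_R)}\le\frac{C_2}r\|z\|_{L^p(B_{R+r})},\tag{7}$$
*where $C_2$ depends only on $p$ and $C_1$.*

*Proof.* Put $a=(2\cdot8^p)^{1/2}$ and $C_2=4\max(1,aC_1)$. We prove by induction on $r$ that (7) holds whenever $(\Delta+\kappa)z=0$ on $B_{R+r}$ for some $0\le\kappa\le(a/r)^2$. The case $r=2$ follows from (3).

Assume this statement for $r$. Let $(\Delta+\kappa)z=0$ on $U=B_{R+2r}$, with $0\le\kappa\le(a/(2r))^2$. Set
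$$N=\|z\|_{L^p(U)},\qquad\sigma=(a/r)^2,\qquad z_1=(1-\kappa/\sigma)J_\sigma(1_Uz),\qquad z_2=z-z_1 .$$
Then $\|z_1\|_p\le N$, and $\|\nabla z_1\|_p\le aC_1N/r$ by (6). On $U$, both $(\Delta+\sigma)z$ and $(\Delta+\sigma)z_1$ equal $(\sigma-\kappa)z$, so $(\Delta+\sigma)z_2=0$ there. Lemma 5, with $s=p$ and inner radius $R+r$, gives
$$\int_{B_{R+r}}|z_2|^p\le\frac2{\sigma r^2}(2N)^p=(N/4)^p .$$
The induction hypothesis applies to $z_2$. Therefore
$$\|\nabla z\|_{L^p(B_R)}\le\frac{aC_1N}r+\frac{C_2N}{4r}\le\frac{C_2N}{2r}.\qquad∎$$

It remains to lower the exponent on the right of (7) to $2$. This is where the Poincaré inequality enters. Under $(D)$ and $(P_q)$, telescoping the means over the balls $B(x,2^{-j}r)$ gives, for any function $w$,
$$|w(x)-w_{B(x,r)}|\lesssim r\sum_{j\ge0}2^{-j}[\nabla w]_{q,B(x,2^{-j}r)} .\tag{8}$$
For $q=2$ this yields the Sobolev inequality
$$[w]_{2\theta,B_r}\lesssim[w]_{2,B_{2r}}+r[\nabla w]_{2,B_{2r}},\qquad\theta=1+1/D .\tag{9}$$
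To see this, put $h_j(x)=[\nabla w]_{2,B(x,2^{-j}r)}$ and $H=[\nabla w]_{2,B_{2r}}$. Doubling gives $h_j\lesssim2^{jD/2}H$ on $B_r$. Doubling and Fubini give $[h_j]_{2,B_r}\lesssim H$. Hence
$$[h_j]_{2\theta,B_r}^{2\theta}\lesssim(2^{jD/2}H)^{2/D}H^2=2^jH^{2\theta},$$
so $[h_j]_{2\theta,B_r}\lesssim2^{j/2}H$. Summing in (8), and using $|w_{B(x,r)}|\lesssim[w]_{2,B_{2r}}$ for $x\in B_r$, proves (9).

**Proof of $(RH_p)$.** Let $r\ge2$ be an integer, let $s\ge2$, and suppose $\Delta z=0$ on $B_{3r}$. Applying (9) and Lemma 5 to $w=|z|^{s/2}$ gives
$$[z]_{s\theta,B_r}\lesssim[z]_{s,B_{3r}} .\tag{10}$$
Fix an integer $k$ with $2\theta^k\ge p$. Let $r\in\{2,4,8,\dots\}$, suppose $\Delta v=0$ on $B^*=B_{2\cdot3^kr}$, and put $z=v-v_{B^*}$. Apply Lemma 6, then (10) $k$ times, and then $(P_2)$:
$$[\nabla v]_{p,B_r}\lesssim\frac1r[z]_{p,B_{2r}}\lesssim\frac1r[z]_{2,B^*}\lesssim[\nabla v]_{2,B^*}.$$
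For a ball of any radius $t\ge1$, choose a power of two $r\in(t,2t]$ and use doubling. This gives $(RH_p)$ with $\Lambda=4\cdot3^k$. A ball $B$ of radius less than $1$ is a single vertex, and $(RH_p)$ then follows from $|\Lambda B|\lesssim|B|$. ∎

Together with Proposition 4, and with (2) for $p=2$, this proves $(R_p)$ in Theorem 1.

## 5. The remaining assertions of Theorem 1

These are routine consequences of $(R_p)$. We give the details in order to specify the classes of functions involved. For $\varepsilon>0$ put
$$w_\varepsilon=(A+\varepsilon)^{-1}f=\sum_{n\ge0}(1+\varepsilon)^{-n-1}K^nf .$$
For every $s\in[1,\infty]$ we have $\|\varepsilon w_\varepsilon\|_s\le\|f\|_s$, and so $\|Aw_\varepsilon\|_s\le2\|f\|_s$.

**The Riesz transform.** By (2) and $|\Gamma|=\infty$, the nonnegative self-adjoint operator $A$ is injective on $L^2$. So it has dense range, and $\nabla\Delta^{-1/2}$ is the continuous extension of $Au\mapsto\nabla u$. If $f\in L^2\cap L^p$, the spectral theorem gives $Aw_\varepsilon\to f$ in $L^2$ as $\varepsilon\to0$. Hence $\nabla w_\varepsilon\to\nabla\Delta^{-1/2}f$ pointwise. By $(R_p)$ and Fatou's lemma, $\|\nabla\Delta^{-1/2}f\|_p\lesssim\|f\|_p$. Density extends the transform to $L^p$.

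**Duality.** Let $u$ be bounded with $\nabla u\in L^{p'}$, and let $f$ have finite support. Then $w_\varepsilon\in L^1\cap L^\infty$, and $(R_p)$ gives
$$|\langle Au,f\rangle|=|\mathcal E(u,w_\varepsilon)+\varepsilon\langle u,Aw_\varepsilon\rangle|\lesssim\|\nabla u\|_{p'}\|f\|_p+\varepsilon\|u\|_\infty\|f\|_1 .$$
Letting $\varepsilon\to0$ proves $(RR_{p'})$ for bounded $u$. Since $(R_2)$ always holds, the same argument shows, without $(P_2)$ or $(G_{p_0})$, that
$$\|Ag\|_2\lesssim\|\nabla g\|_2\qquad\text{for all bounded }g.\tag{11}$$

**Unbounded functions.** Suppose that an inequality $(RR_s)$, or (1), is known for bounded functions. Let $u$ be any function for which its right side is finite, and put $u_n=\max(-n,\min(u,n))$. Then $\nabla|u_n|\le\nabla u_n\le\nabla u$.

Each vertex $x$ has positive mass, so the inequality applied to $|u_n|$ bounds $(A|u_n|)(x)$ uniformly in $n$. Since $K|u_n|=|u_n|-A|u_n|$, monotone convergence gives $K|u|(x)<\infty$. Dominated convergence then gives $Au_n\to Au$ pointwise, and Fatou's lemma gives the inequality for $u$.

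This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Assume $(D)$ and $(P_q)$, and let $\nabla u\in L^p$ for some $q\le p<2$. By the last step of Section 5, we may assume that $u$ is bounded.

If a bounded $\ell$-Lipschitz function $\varphi$ vanishes outside a set $\Omega$ of finite measure, then $\|\nabla\varphi\|_2^2\le\ell^2|\Omega|$, because only edges meeting $\Omega$ contribute. Lemma 3 therefore gives
$$\int_{\Omega^c}K|\varphi|\le\ell\,|\Omega| .\tag{12}$$

**Lipschitz truncation.** Put $h=C_3M((\nabla u)^q)^{1/q}$. For a suitable $C_3\ge1$,
$$|u(x)-u(y)|\le d(x,y)\,(h(x)+h(y)).$$
Indeed, with $r=d(x,y)$, apply (8) to $B(x,2r)$ and to $B(y,r)$, and compare the two means by $(P_q)$ on $B(x,2r)$.

By the maximal theorem, $h$ is finite everywhere and $\Omega_\lambda=\{h>\lambda\}$ has finite measure. On the nonempty set $\Omega_\lambda^c$, the function $u$ is $2\lambda$-Lipschitz. Let $g_\lambda$ be the McShane extension
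$$x\mapsto\inf_{y\notin\Omega_\lambda}\big(u(y)+2\lambda d(x,y)\big),$$
truncated at $\pm\|u\|_\infty$. It is bounded, $2\lambda$-Lipschitz, and equal to $u$ outside $\Omega_\lambda$. Separating the edges that meet $\Omega_\lambda$ from the others gives
$$\|\nabla g_\lambda\|_2^2\le\int_{\Omega_\lambda^c}(\nabla u)^2+4\lambda^2|\Omega_\lambda|\le4\int\min(h,\lambda)^2 .$$
Fix $\lambda$ and put $b=u-g_\lambda$. Outside $\Omega_\lambda$ we have $|Au|\le|Ag_\lambda|+K|b|$. By (11) and Chebyshev's inequality, for any set $W\supset\Omega_\lambda$,
$$|\{|Au|>2\lambda\}|\lesssim|W|+\frac1{\lambda^2}\int\min(h,\lambda)^2+\frac1\lambda\int_{W^c}K|b| .\tag{13}$$

**The strong type, and the weak type for $q>1$.** Take $W=\Omega_\lambda$ and write
$$b=\sum_{j\ge0}\big(g_{2^{j+1}\lambda}-g_{2^j\lambda}\big).$$
The sum is finite at each vertex. Its $j$-th term is $6\cdot2^j\lambda$-Lipschitz and vanishes outside $\Omega_{2^j\lambda}$. So (12) gives
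$$\int_{W^c}K|b|\le6\sum_{j\ge0}2^j\lambda\,|\Omega_{2^j\lambda}|\le12\int_{\{h>\lambda\}}h .$$
Thus (13) becomes
$$|\{|Au|>2\lambda\}|\lesssim\int\min\Big(\frac h\lambda,\frac{h^2}{\lambda^2}\Big)\lesssim\int_0^\infty\min(1,t)\,|\Omega_{t\lambda}|\,dt .\tag{14}$$
If $q<p<2$, multiply by $\lambda^{p-1}$ and integrate. Since $\int_0^\infty\min(1,t)t^{-p}\,dt<\infty$, we obtain $\|Au\|_p\lesssim\|h\|_p\lesssim\|\nabla u\|_p$.

If $p=q>1$, insert the weak type bound $|\Omega_{t\lambda}|\lesssim(t\lambda)^{-q}\|\nabla u\|_q^q$ in (14). This gives (1).

**The weak type for $q=1$.** Take $W=\{M1_{\Omega_\lambda}>c\}$, where $c\in(0,1)$ is chosen below in terms of the doubling constant. Then $|W|\lesssim|\Omega_\lambda|$, and $|\Omega_t|\lesssim\|\nabla u\|_1/t$ for all $t>0$. So the first two terms on the right of (13) are $\lesssim\|\nabla u\|_1/\lambda$. To treat the third, we claim that
$$\int_{W^c}K1_E\lesssim\|\nabla1_E\|_1\qquad\text{for every }E\subset\Omega_\lambda .\tag{15}$$

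For $x\in E$, let $r_x$ be the first radius among $1,2,4,\dots$ for which $B_x=B(x,r_x)$ satisfies $|E\cap B_x|\le\frac12|B_x|$. It exists because $|E|<\infty=|\Gamma|$. The set $E$ fills more than half of $\frac12B_x$, so $|B_x|\lesssim|E\cap B_x|$. This has two consequences. First, $4B_x\subset W$ if $c$ is small enough. Second, $(P_1)$ applied to $1_E$ gives
$$\frac{|B_x|}{r_x}\lesssim\int_{B_x}\nabla1_E .$$

Let $E'\subset E$ be finite. By Vitali's lemma, we can choose disjoint balls $B_i$ from this family, of radii $r_i$, such that the balls $3B_i$ cover $E'$. Let $\eta_i\ge0$ be $(1/r_i)$-Lipschitz, equal to $1$ on $3B_i$, and zero outside $4B_i$. By (12),
$$\int_{W^c}K1_{E'}\le\sum_i\int_{(4B_i)^c}K\eta_i\le\sum_i\frac{|4B_i|}{r_i}\lesssim\|\nabla1_E\|_1 .$$
Letting $E'$ increase to $E$ proves (15).

Now take $E_t=\{|b|>t\}\subset\Omega_\lambda$. Since degrees are bounded,
$$\int_0^\infty\nabla1_{E_t}(x)\,dt\le\sum_y\Big(\frac{\mu_{xy}}{2m(x)}\Big)^{1/2}|b(x)-b(y)|\lesssim\nabla b(x).$$
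Integrating (15) in $t$ therefore gives $\int_{W^c}K|b|\lesssim\|\nabla b\|_1$. Finally, $\nabla b\le\nabla u+2\lambda$, and $\nabla b$ vanishes at distance greater than $1$ from $\Omega_\lambda$. Hence
$$\|\nabla b\|_1\lesssim\|\nabla u\|_1+\lambda|\Omega_\lambda|\lesssim\|\nabla u\|_1 ,$$
and (13) gives (1). ∎

## 7. The converse implications

We close with the characterizations that correspond to [BR, Theorems 1.4 and 1.7], now at each fixed exponent.

**Corollary 7.** *Assume $(D)$ and $(P_2)$, and let $2<p<\infty$. Then $(R_p)$, $(RH_p)$ and the resolvent bound (6) are equivalent. If $\Delta(\alpha)$ also holds, they are equivalent to $(G_p)$.*

*Proof.* Sections 3 and 4 show that $(G_p)\Rightarrow(6)\Rightarrow(RH_p)\Rightarrow(R_p)$.

Since $\Delta J_\sigma=\sigma(I-J_\sigma)$, we have
$$\|(I-P^n)J_\sigma\|_{p\to p}\le2\min(1,n\sigma)\le4\big(1-(1+\sigma)^{-n}\big).$$
Multiplying by $c_n$ and summing gives $\|AJ_\sigma\|_{p\to p}\le4\sqrt\sigma$. So $(R_p)$ implies (6).

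Under $\Delta(\alpha)$, analyticity of $P$ gives $\|AP^n\|_{p\to p}\lesssim n^{-1/2}$ for $1<p<\infty$; see [CS] and [BR, §1.3.2]. So $(R_p)$ implies $(G_p)$. This is the only place where that result is used. ∎

## References

[AC] P. Auscher, T. Coulhon, *Riesz transform on manifolds and Poincaré inequalities*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 531–555.

[ACDH] P. Auscher, T. Coulhon, X. T. Duong, S. Hofmann, *Riesz transform on manifolds and heat kernel regularity*, Ann. Sci. École Norm. Sup. 37 (2004), 911–957.

[BF] F. Bernicot, D. Frey, *Riesz transforms through reverse Hölder and Poincaré inequalities*, arXiv:1503.02508.

[BM] N. Badr, J. M. Martell, *Weighted norm inequalities on graphs*, J. Geom. Anal. 22 (2012), 1173–1210.

[BR] N. Badr, E. Russ, *Interpolation of Sobolev spaces, Littlewood–Paley inequalities and Riesz transforms on graphs*, Publ. Mat. 53 (2009), 273–328. Theorem numbers refer to arXiv:0802.0922.

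[CDLY] P. Chen, X. T. Duong, J. Li, L. Yan, *Riesz transforms on complete Riemannian manifolds for $p>2$*, arXiv:2611.35488.

[CJKS] T. Coulhon, R. Jiang, P. Koskela, A. Sikora, *Gradient estimates for heat kernels and harmonic functions*, J. Funct. Anal. 278 (2020), 108398.

[CJLL] Chen, Jiang, B. Li, H.-Q. Li, *The Coulhon–Duong conjecture for the Riesz transform on complete Riemannian manifolds*, arXiv:2609.23503.

[CP] L. Caffarelli, I. Peral, *On $W^{1,p}$ estimates for elliptic equations in divergence form*, Comm. Pure Appl. Math. 51 (1998), 1–21.

[CS] T. Coulhon, L. Saloff-Coste, *Puissances d'un opérateur régularisant*, Ann. Inst. H. Poincaré Probab. Statist. 26 (1990), 419–436.

[De] T. Delmotte, *Parabolic Harnack inequality and estimates of Markov chains on graphs*, Rev. Mat. Iberoamericana 15 (1999), 181–232.

[F] J. Feneuil, *Reverse inequalities for super-Riesz transforms on graphs with a slow diffusion*, arXiv:2606.05475.

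[H] P. Hajłasz, *Sobolev spaces on an arbitrary metric space*, Potential Anal. 5 (1996), 403–415.

[OSS] Ouyang, Spector, Stockdale, *A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$*, arXiv:2608.18068.

[S] Z. Shen, *Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators*, Ann. Inst. Fourier 55 (2005), 173–197.

[W] Z. Wang, *Endpoint Riesz transforms on normalized graphs*, arXiv:2609.28531.
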